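\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\bP{\mathbb{P}}
\newcommand\bG{\mathbb{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\fb{\mathfrak{b}}
\renewcommand\H{\mathrm{H}}
\newcommand\pd{\partial}
\newcommand\db{\bar{\partial}}
\newcommand\half{\tfrac{1}{2}}
\newcommand\ten{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that on a projective Poisson scheme with $\H^2(\cO)=0$, a smooth stratum of rank $2r$ carrying a compatible presymplectic form has boundary of dimension at least $2r-1$. This gives the bounds of Bondal's conjecture, in all dimensions and ranks, for several classes of Poisson structures on singular and non-Fano varieties, without assuming that the leaves are algebraic or have an invariant measure.
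\end{abstract}

\title{Compatible presymplectic forms and degeneracy loci of Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In \cite{Pri}, Pridham compared shifted Poisson and symplectic structures through a homotopy coherent version of the equation
\[
\pi^{\sharp}\circ\beta^{\sharp}\circ\pi^{\sharp}=\pi^{\sharp},
\]
relating a Poisson structure $\pi$ to a closed $2$-form $\beta$. That comparison concerns non-degenerate structures. For degenerate ones, the basic global question is already open in the unshifted case. Writing $D_{2k}$ for the locus where $\pi$ has rank at most $2k$, Bondal \cite{Bon} conjectured that on a Fano manifold $X$,
\begin{equation}\label{bondal}
\dim D_{2k}\ \ge\ 2k+1 \qquad\text{whenever } 0\le 2k<\dim X. \tag{B}
\end{equation}
Beauville \cite{Bea} asked for similar bounds without the Fano hypothesis. The conjecture holds in dimensions up to five, by work of Polishchuk \cite{Pol}, Gualtieri--Pym \cite{GP} and Druel--Pereira--Pym--Touzet \cite{DPPT3}. In higher dimensions, those papers treat the top one or two values of $k$, and Aza \cite{Aza} obtains the bound for one of each two consecutive values.

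These arguments rest on two mechanisms. One is Bott's vanishing theorem, which needs an ample line bundle to be flat along the symplectic leaves. The other, developed in \cite{DPPT2,DPPT3}, needs the leaves to have an invariant transverse measure, and uses Hodge theory on a smooth ambient space.

We show that a compatible presymplectic form can replace both hypotheses. Let $Y$ be a Poisson manifold of constant rank. By a \emph{presymplectic extension} we mean a smooth $2$-form $\beta$ compatible with $\pi$, together with a closed positive current $T$ transverse to the leaves, such that
\[
d\beta\wedge T=0.
\]
When $T$ has the largest possible degree, this is just an invariant transverse measure. When $T=1$, it is a closed compatible form, and no measure is involved.

The main observation is that compatibility persists under Hitchin's deformation \cite{Hit} of $(X,\pi)$ along a hyperplane class $\omega$, the class of $\beta$ moving along the line $\beta+t\omega$. If the boundary of $Y$ is small, then $Y$ has a compact linear section of large dimension, and this deforms too. A vanishing lemma of Bott type forces a power of $\beta+t\omega$ to have integral zero there, identically in $t$. The leading coefficient is the degree of $T$, which gives a contradiction.

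Only a formal deformation is needed, so $X$ may be any projective scheme on which that deformation is \emph{unobstructed} (Definition \ref{unobsdef}). This is the case if $\H^2(X,\cO_X)=0$, if $X$ is smooth and connected and $\pi$ has a zero, or if $X$ has an ample Poisson line bundle. For unobstructed $X$, we prove:
\begin{enumerate}
\item If a smooth locally closed Poisson subvariety $Y\subset X$ of constant rank $2r>0$ has a presymplectic extension, then $\dim(\bar Y\setminus Y)\ge 2r-1$ (Theorem \ref{boundarythm}).

\item The bound \eqref{bondal} holds if a single such $Y$ is closed in $X\setminus D_{2k}$, or if a $\bG_m$-action rescales $\pi$ non-trivially, or if $\pi$ is invariant under a connected solvable group of modality at most $k+1$ (Theorem \ref{mainthm}).
\end{enumerate}
In particular, \eqref{bondal} holds for every exact Poisson structure on every projective manifold (Corollary \ref{exactcor}). These results fall short of Bondal's conjecture itself, because we do not know that presymplectic extensions always exist where they are needed. Remark \ref{whatremains} describes the remaining case.

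The paper is organised as follows.

Section \ref{regularsn} deals with a single Poisson manifold of constant rank. Presymplectic extensions are introduced in Definition \ref{extdef}, and the vanishing statement is Lemma \ref{keylemma}.

Section \ref{projsn} passes to projective schemes. We construct Hitchin's deformation in a Dolbeault DGLA which allows arbitrary singularities, analyse its obstructions in Proposition \ref{unobsprop}, and deduce Theorem \ref{boundarythm}.

In Section \ref{symsn}, we use symmetries to produce presymplectic extensions. The tool is an analogue of Borel's fixed point theorem for the space of leaves (Proposition \ref{fixedprop}), from which Theorem \ref{mainthm} follows.

We work over $\C$ throughout, and set $\dim\emptyset=-1$.

\tableofcontents

\section{Compatible forms on regular Poisson manifolds}\label{regularsn}

In this section, $Y$ is a connected complex manifold of dimension $y$, with a holomorphic Poisson structure $\pi$ of constant rank $2r>0$. Define $\pi^{\sharp}$ by $b(\pi^{\sharp}a)=\pi(a,b)$. Write $F\subset T_Y$ for its image and $N^*\subset\Omega^1_Y$ for its kernel. Thus $N^*$ is the annihilator of $F$, and has rank $q:=y-2r$. For a space $E$ of covectors, $(E)$ denotes the ideal it generates in the exterior algebra.

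\subsection{Presymplectic extensions}

\begin{definition}
Let $\cD:=F\oplus T^{0,1}_Y$, an involutive subbundle of the complexified tangent bundle with annihilator $N^*$. Define the alternating form $\sigma$ on $\cD$ by
\[
\sigma(\pi^{\sharp}a+u,\xi):=a(\xi),
\]
for $a$ a $(1,0)$-covector, $u\in T^{0,1}_Y$ and $\xi\in\cD$. Say that a smooth complex $2$-form $\beta$ on $Y$ is \emph{compatible} with $\pi$ if $\beta|_{\cD}=\sigma$.
\end{definition}

On $F$, the form $\sigma$ is the symplectic form of the leaves. For $\beta$ of type $(2,0)$, compatibility is the equation $\pi^{\sharp}\beta^{\sharp}\pi^{\sharp}=\pi^{\sharp}$ of \cite{Pri}; closed holomorphic solutions are examples of the subcalibrations of Frejlich and M\u{a}rcu\c{t} used in \cite{DPPT1}. Here we allow components of every type.

Compatible forms exist by partitions of unity. Since $\sigma$ is holomorphic and closed on the leaves, any compatible form has $d\beta|_{\cD}=0$, so $d\beta\in(N^*)$.

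\begin{definition}\label{extdef}
A \emph{transverse current} of degree $p$ is a non-zero closed positive current $T$ of bidegree $(p,p)$ on $Y$, with $\iota_{\xi}T=0$ for all local sections $\xi$ of $F$.

A \emph{presymplectic extension} of $\pi$ is a pair $(\beta,T)$, with $\beta$ a compatible form and $T$ a transverse current, such that $d\beta\wedge T=0$.
\end{definition}

Positive currents have measure coefficients, so $T=\tau\nu$ for a positive measure $\nu$ and a measurable $(p,p)$-form $\tau$. Transversality says that $\tau(x)\in(N^*_x)^p$ for $\nu$-almost every $x$. In particular $p\le q$.

\begin{examples}\label{extex}
\leavevmode
\begin{enumerate}
\item If $\beta$ is closed and compatible, then $(\beta,1)$ is a presymplectic extension. This includes the case where $Y$ is symplectic.

\item If $T$ is a transverse current of degree $q$, then $(\beta,T)$ is a presymplectic extension for every compatible $\beta$, because $(N^*)^{q+1}=0$. These are the strongly directed currents of \cite{DPPT2,DPPT3}.

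\item Suppose that $\beta$ is compatible and $d\beta=\sum_j\alpha_j\wedge b_j$, for finitely many closed holomorphic sections $\alpha_j$ of $N^*$, as in the Duistermaat--Heckman formula. Let $\alpha_1,\ldots,\alpha_p$ be a maximal subset with non-zero product. Then $T=\prod_{j\le p}(i\alpha_j\wedge\bar\alpha_j)$ gives a presymplectic extension.
\end{enumerate}
\end{examples}

\begin{lemma}\label{liouville}
If $w$ is a holomorphic section of $F$ with $L_w\pi=c\pi$ for a constant $c\ne0$, then there is an exact compatible form on $Y$.
\end{lemma}
\begin{proof}
On each leaf we have $L_w\sigma=-c\sigma$, so the holomorphic section $-c^{-1}\iota_w\sigma$ of $F^*$ is a leafwise primitive of $\sigma$. Extend it to a smooth $(1,0)$-form $\theta$. For local holomorphic sections $\xi,\xi'$ of $F$ and antiholomorphic vector fields $u,u'$, we get
\[
d\theta(\xi,\xi')=\sigma(\xi,\xi'),\qquad d\theta(u,\xi)=u(\theta(\xi))=0,\qquad d\theta(u,u')=0.
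\]
Thus $d\theta$ is compatible.
\end{proof}

\subsection{The vanishing lemma}

The following is a variant of the counting argument behind Bott's vanishing theorem \cite{Bot2}. Fix $x\in Y$ and a field $K\supset\C$. Let $V:=T_xY\ten_{\R}K$, which has dimension $2y$, and extend scalars in $\cD_x$ and $N^*_x$ to $K$.

\begin{lemma}\label{keylemma}
Let $W\subset\cD_x$ be a $K$-subspace of dimension $y$, and let $b\in\Lambda^2V^*$ satisfy $b(W,\cD_x)=0$. Then for all $0\le p\le q$, $\tau\in(N^*_x)^p$ and $\eta\in(W^{\perp})^{2r-1}$, we have
\[
\tau\wedge b^{\,q+1-p}\wedge\eta=0.
\]
\end{lemma}
\begin{proof}
The restriction of $b$ to $\cD_x$ descends to $\cD_x/W$. Extending it to $V/W$ gives a decomposition $b=b'+b''$, with $b'\in\Lambda^2W^{\perp}$ and $b''\in(N^*_x)$. It suffices to consider the terms
\[
\tau\wedge(b'')^j\wedge(b')^{q+1-p-j}\wedge\eta.
\]
If $p+j>q$, the term lies in $(N^*_x)^{q+1}=0$. Otherwise, since $N^*_x\subset W^{\perp}$, it lies in $(W^{\perp})^e$ for
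\[
e=p+j+2(q+1-p-j)+2r-1\ \ge\ q+2r+1=y+1.
\]
This ideal is zero because $\dim W^{\perp}=y$.
\end{proof}

\section{Compatible forms on projective schemes}\label{projsn}

We now fix a projective scheme $X$ with a Poisson bracket on $\cO_X$, and use the analytic topology when forming sheaves.

\subsection{Hitchin's deformation}

\subsubsection{The Dolbeault DGLA}

Take a closed immersion $X\subset\bP:=\bP^N$ with ideal $\cI$. At each point $x\in X$, the bracket gives a bivector $\pi_x\in\Lambda^2T^{1,0}_x\bP$, and we write $F_x$ for the image of $\pi_x^{\sharp}$.

\begin{definition}
Let $\cA^j_X:=\cA^{0,j}_{\bP}/\cI\cA^{0,j}_{\bP}$, where $\cA^{0,j}_{\bP}$ is the sheaf of smooth $(0,j)$-forms. In local coordinates $w$ on $\bP$, choose a holomorphic bivector $\tilde\pi$ inducing the bracket on $\cO_X$, and set
\[
\{f\,d\bar w^I,g\,d\bar w^J\}:=\tilde\pi(\pd f,\pd g)\,d\bar w^I\wedge d\bar w^J.
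\]
\end{definition}

The coefficients of $[\tilde\pi,\tilde\pi]$ lie in $\cI$, as do those of $\tilde\pi^{\sharp}(df)$ for $f\in\cI$, and of the difference of two choices of $\tilde\pi$. Hence the bracket is well defined, and makes $(\cA^{\bullet}_X,\db)$ a sheaf of differential graded Poisson algebras. Smooth functions are flat over holomorphic functions \cite[Ch.~VI]{Mal}, so $\cA^{\bullet}_X$ is a fine resolution of $\cO_X$. Likewise $\cA^{\bullet}_X(1)$ is a fine resolution of $\cO_X(1)$. Global sections of $\cA^j_X$ lift to forms on $\bP$, and the value of a lift at a point of $X$ is independent of choices.

Let $z_0,\ldots,z_N$ be the homogeneous coordinates. On $U_{\alpha}:=\{z_{\alpha}\ne0\}$, put
\[
h_{\alpha}:=\log\sum_j|z_j/z_{\alpha}|^2,\qquad e_{\alpha}:=\db h_{\alpha},\qquad \omega:=\pd\db h_{\alpha}.
\]
Thus $i\omega$ is a Fubini--Study K\"ahler form. For $g=z_{\alpha'}/z_{\alpha}$, we have
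\[
h_{\alpha'}=h_{\alpha}-\log|g|^2,\qquad e_{\alpha'}=e_{\alpha}-d\bar g/\bar g.
\]
The form $d\bar g/\bar g$ is closed, and central for the bracket. Therefore, given $\gamma\in t^2\H^0(\cA^1_X)[[t]]$, the local series $\Gamma_{\alpha}:=te_{\alpha}+\gamma$ have a globally defined curvature
\[
R(\gamma):=\db\Gamma_{\alpha}+\half\{\Gamma_{\alpha},\Gamma_{\alpha}\}\ \in\ t^2\H^0(\cA^2_X)[[t]].
\]

\begin{definition}\label{unobsdef}
Say that $X$ is \emph{unobstructed} if there is a closed immersion $X\subset\bP$ with $\H^1(X,\cO_X(1))=0$ for which the Maurer--Cartan equation $R(\gamma)=0$ has a solution.
\end{definition}

For compact K\"ahler manifolds, this equation is due to Hitchin \cite{Hit}. Its interpretation as a gauge transformation, which motivates Proposition \ref{deformprop} below, is due to Gualtieri \cite{Gua}.

\subsubsection{Obstructions}

Recall from \cite{Pol,GP} that a Poisson module structure on a line bundle is given, in terms of local frames with transition functions $g$, by local Poisson derivations $v_{\alpha}$ satisfying $v_{\alpha'}=v_{\alpha}+\{\log g,-\}$. Tensor powers of such a bundle inherit the structure.

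\begin{proposition}\label{unobsprop}
The Poisson scheme $X$ is unobstructed in each of the following cases:
\begin{enumerate}
\item $\H^2(X,\cO_X)=0$;
\item $X$ is smooth and connected, and $\langle\pi,a\rangle=0$ for all $a\in\H^0(X,\Omega^2_X)$;
\item $X$ has an ample line bundle which is a Poisson module.
\end{enumerate}
\end{proposition}

Since $\langle\pi,a\rangle$ is constant, its vanishing in (2) is automatic when $\pi$ has a zero.

\begin{proof}
Embed $X$ by a high power of an ample line bundle, taking the given bundle in case (3), so that $\H^1(X,\cO_X(1))=0$.

Suppose that $R(\gamma)\equiv t^jo$ modulo $t^{j+1}$, for some $j\ge2$. The Bianchi identity $\db R+\{\Gamma_{\alpha},R\}=0$ gives $\db o=0$. If $o=\db c$, then $R(\gamma-t^jc)\equiv0$ modulo $t^{j+1}$. So it suffices to show that the class $[o]\in\H^2(X,\cO_X)$ always vanishes, which settles (1).

For (2), we may assume that $n:=\dim X\ge2$. Restriction of forms to $X$ is a quasi-isomorphism from $\cA^{\bullet}_X$ to the usual Dolbeault complex, compatible with brackets. On $X$, the closed form $B:=t\omega+d\gamma$ has components
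\[
B^{1,1}=\pd\Gamma_{\alpha},\qquad B^{0,2}=R(\gamma)-\half\{\Gamma_{\alpha},\Gamma_{\alpha}\}.
\]
Any holomorphic $2$-form $a$ is closed, so by Stokes' theorem and type,
\[
(n-1)\int_Xa\wedge B^{0,2}\wedge(B^{1,1})^{n-2}=\int_Xa\wedge B^{n-1}=t^{n-1}\int_Xa\wedge\omega^{n-1}=0.
\]
Write $B^{1,1}=\sum_la_l\wedge d\bar x_l$ in local coordinates on $X$. Then $a\wedge\{\Gamma_{\alpha},\Gamma_{\alpha}\}\wedge(B^{1,1})^{n-2}$ is a constant multiple of
\[
a\wedge\iota_{\pi}(a_1\wedge\ldots\wedge a_n)\wedge d\bar x_1\wedge\ldots\wedge d\bar x_n.
\]
This vanishes, because $a\wedge\iota_{\pi}\Omega=\pm\langle\pi,a\rangle\Omega$ for every $(n,0)$-form $\Omega$. (A similar computation appears in \cite[\S3]{DPPT2}.) Taking the coefficient of $t^{j+n-2}$ now gives $\int_Xa\wedge o\wedge\omega^{n-2}=0$ for all $a$. By hard Lefschetz and Serre duality, $[o]=0$.

For (3), we use a formal version of the flow construction of \cite{Gua}. The operators $v_{\alpha}+\{h_{\alpha},-\}$ glue to a derivation $v$ of the product and bracket on $\cA^{\bullet}_X$. It kills antiholomorphic forms, and satisfies $[\db,v]=\{e_{\alpha},-\}$. Writing a dot for $\pd/\pd t$, solve
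\[
\dot\Gamma_{\alpha}=e_{\alpha}-v\Gamma_{\alpha},\qquad \Gamma_{\alpha}|_{t=0}=0.
\]
As $ve_{\alpha}$ is independent of $\alpha$, the solution has the form $te_{\alpha}+\gamma$ with $\gamma$ global. Then
\[
\dot R=\db\dot\Gamma_{\alpha}+\{\dot\Gamma_{\alpha},\Gamma_{\alpha}\}=-v\db\Gamma_{\alpha}-\{v\Gamma_{\alpha},\Gamma_{\alpha}\}=-vR.
\]
Since $R$ vanishes at $t=0$, it is zero.
\end{proof}

\subsubsection{Deforming the embedding}

Assume that $X$ is unobstructed, and fix $X\subset\bP$ and $\gamma$ as in Definition \ref{unobsdef}. Lift $\gamma$ to a series of $(0,1)$-forms on $\bP$, and set
\[
B:=t\omega+d\gamma.
\]
For $x\in X$ and $u\in T^{0,1}_x\bP$, define a formal $(1,0)$-covector $a_u$ and a formal tangent vector $\tilde u$ by
\[
a_u(\xi):=B(\xi,u)\quad(\xi\in T^{1,0}_x\bP),\qquad \tilde u:=u+\pi^{\sharp}a_u.
\]

\begin{proposition}\label{deformprop}
\leavevmode
\begin{enumerate}
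\item For all $x\in X$ and $\xi\in F_x\oplus T^{0,1}_x\bP$, we have $B(\tilde u,\xi)=-a_u(\xi)$.
\item Let $\eta$ be a closed $(c,c)$-form on $\bP$. There is a formal series $\zeta$ of forms supported in $\mathrm{supp}\,\eta$ such that at each $x\in X$, the form $\eta+d\zeta$ lies in the $c$th power of the ideal generated by covectors annihilating all the vectors $\tilde u$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\xi\in F_x$, (1) holds because $B$ has no $(2,0)$-component. For $\xi=u'\in T^{0,1}_x\bP$, evaluating the Maurer--Cartan equation at $x$ gives $B(u,u')=-\pi(a_u,a_{u'})$, while $B(\pi^{\sharp}a_u,u')=\pi(a_u,a_{u'})$. Thus both sides of (1) vanish.

For (2), consider the square-zero derivation $\db_t:=\db+\{\Gamma_{\alpha},-\}$ of $\cA^{\bullet}_X[[t]]$. For a function $f$, it satisfies $(\db_tf)(u)=df(\tilde u)$ at points of $X$. Differentiating the Maurer--Cartan equation gives $\db_t\dot\Gamma_{\alpha}=0$. Hence the forms $\theta_{\alpha}:=\dot\Gamma_{\alpha}-\db_th_{\alpha}$ satisfy
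\[
\db_t\theta_{\alpha}=0,\qquad\theta_{\alpha}\equiv0\ \ (\mathrm{mod}\ t),\qquad\theta_{\alpha'}-\theta_{\alpha}=g^{-1}\db_tg,
\]
for $g=z_{\alpha'}/z_{\alpha}$. The formula $\nabla(fz_{\alpha}):=(\db_tf+\theta_{\alpha}\wedge f)z_{\alpha}$ therefore defines a square-zero operator on $\cA^{\bullet}_X(1)[[t]]$ deforming $\db$.

Since $\H^1(X,\cO_X(1))=0$, we can solve order by order to extend each $z_j$ to a series $z_j(t)$ with $\nabla z_j(t)=0$. Lift the coefficients to smooth sections of $\cO(1)$ on $\bP$. On $U_{\alpha}$, the series $w_j(t):=z_j(t)/z_{\alpha}(t)$ deform the affine coordinates $w_j$. They are killed by $\db_t$, so $dw_j(t)(\tilde u)=0$ at points of $X$.

Now define an operator on smooth forms on $U_{\alpha}$ by
\[
\psi(f\,dw^I\wedge d\bar w^J):=\sum_{\lambda}\frac{(w(t)-w)^{\lambda}}{\lambda!}\,\frac{\pd^{\lambda}f}{\pd w^{\lambda}}\;dw(t)^I\wedge d\bar w^J.
\]
This is formal substitution of $w(t)$ for $w$, keeping $\bar w$ fixed. By the chain rule it is independent of $\alpha$, multiplicative, and commutes with $d$. Since $\psi$ is the identity modulo $t$, its logarithm is a derivation commuting with $d$. Thus $\psi=\exp(L_{\chi})$ for a formal complex vector field $\chi$ divisible by $t$, and
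\[
\psi(\eta)=\eta+d\zeta,\qquad\zeta:=\sum_{j\ge0}\frac{\iota_{\chi}L_{\chi}^j\eta}{(j+1)!}.
\]
Each term of $\psi(\eta)$ has $c$ factors of the form $dw_j(t)$, as required.
\end{proof}

\subsection{The boundary estimate}

\begin{definition}
A \emph{regular subvariety} of $X$ of rank $2r$ is a smooth connected locally closed subvariety $Y$ such that $F_x$ is a $2r$-dimensional subspace of $T^{1,0}_xY$ for all $x\in Y$. Its boundary is $\pd Y:=\bar Y\setminus Y$.
\end{definition}

Such a subvariety inherits a Poisson structure of constant rank $2r$.

\begin{theorem}\label{boundarythm}
Let $X$ be an unobstructed projective Poisson scheme, and $Y\subset X$ a regular subvariety of rank $2r>0$. If $Y$ has a presymplectic extension, then
\[
\dim\pd Y\ge2r-1.
\]
\end{theorem}
\begin{proof}
Let $(\beta,T)$ be a presymplectic extension with $T$ of degree $p$. Use the notation of \S\ref{regularsn}, set $m:=q+1-p$, and suppose that $\dim\pd Y\le2r-2$.

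Choose a linear subspace $\Lambda\subset\bP$ of codimension $2r-1$ disjoint from $\pd Y$. Average the currents of integration on its translates, using a smooth probability density supported near the identity of the unitary group. This gives a smooth closed $(2r-1,2r-1)$-form $\eta$ in the class of $\Lambda$, with support disjoint from $\pd Y$. In particular $\eta|_Y$ has compact support.

We may regard $T$ as a closed positive current on $\bP\setminus\pd Y$ of bidimension $(s,s)$, where $s=y-p=m+2r-1\ge2r$. By Harvey's theorem \cite{Har}, such a current extends as a closed positive current across any closed set of Hausdorff $(2s-1)$-measure zero, hence across $\pd Y$. The extension is non-zero, so it has positive degree. Since $\eta$ is cohomologous to a non-zero multiple of $\omega^{2r-1}$, this gives
\begin{equation}\label{degree}
\int_YT\wedge\omega^m\wedge\eta\ne0.
\end{equation}

Take $\zeta$ as in Proposition \ref{deformprop}. For $x\in Y$, let $W$ be the span over $K=\C((t))$ of the vectors $\tilde u$ with $u\in T^{0,1}_xY$. This is a $y$-dimensional subspace of $\cD_x$. For $\xi\in\cD_x$, compatibility gives $\beta(\tilde u,\xi)=a_u(\xi)$, so Proposition \ref{deformprop} shows that
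\[
(\beta+B)(W,\cD_x)=0,\qquad(\eta+d\zeta)|_Y\in(W^{\perp})^{2r-1}\ \text{ at }x.
\]
Writing $T=\tau\nu$ and applying Lemma \ref{keylemma} at $\nu$-almost every point, we obtain an identity
\[
T\wedge(\beta+B)^m\wedge(\eta+d\zeta)=0
\]
of formal series of currents on $Y$.

The currents $T\wedge\beta^j$ are closed, because $dT=0$ and $d\beta\wedge T=0$. Moreover $B-t\omega=d\gamma$, and $\eta$ and $\zeta$ have compact support on $Y$. Stokes' theorem therefore gives
\[
0=\int_YT\wedge(\beta+B)^m\wedge(\eta+d\zeta)=\int_YT\wedge(\beta+t\omega)^m\wedge\eta.
\]
The coefficient of $t^m$ contradicts \eqref{degree}.
\end{proof}

\begin{remark}
For $X$ a Fano manifold and $T$ of the maximal degree $q$, Theorem \ref{boundarythm} is contained in \cite[\S4.2]{DPPT3}, whose proof pairs $T$ with $\iota_{\pi}^r\omega^{2r}\in\H^{2r}(X,\cO_X)$. That pairing is not available when $p<q$.
\end{remark}

\section{Symmetries and degeneracy loci}\label{symsn}

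To apply Lemma \ref{liouville}, we need vector fields tangent to the leaves, whereas a symmetry of $X$ will usually permute them. We now show that when the boundary is small, some leaves are fixed.

\subsection{Tangencies}

The proof of the next lemma adapts the localisation arguments of Bott \cite{Bot1} and Carrell--Lieberman \cite{CL}, truncating them so as to avoid the singular set.

\begin{lemma}\label{tangency}
Let $Y\subset\bP$ be a smooth connected locally closed subvariety, and $v$ a holomorphic vector field on $\bP$ tangent to $Y$. If $E\subset T_Y$ is a non-zero holomorphic subbundle with $\mathrm{rank}\,E>\dim\pd Y$, then $v(x)\in E_x$ for some $x\in Y$.
\end{lemma}
\begin{proof}
Let $y=\dim Y$, and let $c$ be the corank of $E$. The operators $\db$ and $\iota_v$ anticommute. As $\H^1(\bP,\cO)=0$, we have $\iota_v\omega=\db\mu$ for a smooth function $\mu$, so $\db-\iota_v$ kills $(\omega+\mu)^y$. In other words, the components $\epsilon_j$ of $(\omega+\mu)^y$ in bidegree $(y-j,y-j)$ satisfy $\db\epsilon_j=\iota_v\epsilon_{j-1}$.

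Let $U\supset\pd Y$ be the complement of a general linear subspace of codimension $\dim\pd Y+1$ (so $U$ is empty if $\pd Y$ is). It is a union of $\dim\pd Y+1$ affine spaces, so its Dolbeault cohomology vanishes in antiholomorphic degrees greater than $\dim\pd Y$. Starting from $b_{-1}=0$, we can therefore solve
\[
\db b_j=\epsilon_j+\iota_vb_{j-1}\qquad(0\le j\le c)
\]
successively on $U$. Indeed, the right-hand side is $\db$-closed by induction, and has antiholomorphic degree $y-j\ge\mathrm{rank}\,E$.

Choose a smooth function $\rho$ compactly supported in $U$ and equal to $1$ near $\pd Y$, and set
\[
\eta_j:=\epsilon_j-\db(\rho b_j)+\iota_v(\rho b_{j-1})\qquad(0\le j\le c).
\]
These forms vanish near $\pd Y$, and satisfy $\db\eta_j=\iota_v\eta_{j-1}$ for $j\ge1$. Stokes' theorem on $\bar Y$ gives $\int_Y\eta_0=\int_Y\omega^y\ne0$.

Suppose that $v$ is nowhere in $E$. Then there is a smooth section $\Theta$ of $E^{\perp}\subset\Omega^1_Y$ with $\Theta(v)=1$, and hence $\iota_v\db\Theta=0$. The form $\Theta\wedge(\db\Theta)^j\wedge\eta_j$ on $Y$ has type $(y+1,y)$, so is zero. Contracting with $v$ gives
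\[
(\db\Theta)^j\wedge\eta_j=\Theta\wedge(\db\Theta)^j\wedge\iota_v\eta_j.
\]
Let $I_j$ be the integral of this form over $Y$. For $j<c$, substituting $\iota_v\eta_j=\db\eta_{j+1}$ and integrating by parts shows that $I_j=I_{j+1}$. Since $E^{\perp}$ is a holomorphic subbundle of rank $c$, we have $\Theta\wedge(\db\Theta)^c\in(E^{\perp})^{c+1}=0$, so $I_c=0$. Thus $\int_Y\eta_0=I_0=0$, a contradiction.
\end{proof}

\subsection{Fixed leaves}

Let $G$ be a connected solvable linear algebraic group, possibly trivial, acting on a projective Poisson scheme $X$ and preserving the line $\C\pi$.

\begin{proposition}\label{fixedprop}
Suppose that $\dim D_{2k}\le2k<\dim X$, and let $Y$ be minimal among non-empty reduced closed $G$-stable Poisson subschemes of $X\setminus D_{2k}$. Then:
\begin{enumerate}
\item $Y$ is a regular subvariety of some rank $2r\ge2k+2$, and $\dim\pd Y\le2r-2$;
\item the $G$-orbits in $Y$ are tangent to the leaves;
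\item if $G$ preserves $\pi$, then these orbits have dimension at most $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
The reduction, irreducible components, singular locus and degeneracy loci of a Poisson scheme are again Poisson \cite{Pol,GP}. They are $G$-stable because $G$ is connected. By minimality, $Y$ is irreducible, smooth and of constant rank. Since $\pd Y\subset D_{2k}$, this proves (1).

The normalisation of $\bar Y$ contains $Y$ as an open subset, with complement of dimension $\dim\pd Y$. By \cite{Sum}, it embeds equivariantly in the projectivisation of a representation of $G$. Thus Lemma \ref{tangency} applies to the vector fields coming from $\fb:=\mathrm{Lie}\,G$.

By the Lie--Kolchin theorem, $\fb$ has a complete flag $0=\fb_0\subset\fb_1\subset\ldots$ of $G$-stable subspaces. Assume inductively that $\fb_{j-1}$ acts on $Y$ by sections of $F$, and take $w\in\fb_j\setminus\fb_{j-1}$. The locus $Y'\subset Y$ where $w$ lies in $F$ is the zero set of $w\wedge\pi^r$. It is $G$-stable, because $G$ preserves $F$ and rescales $w$ modulo $\fb_{j-1}$. For a local Hamiltonian vector field $\xi$, the bracket $[\xi,w]$ lies in $F$, so $L_{\xi}(w\wedge\pi^r)=0$. Hence $Y'$ is Poisson. It is non-empty by Lemma \ref{tangency}, so $Y'=Y$ by minimality. This proves (2).

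For (3), take $w,w'\in\fb$. The function $\sigma(w,w')$ is regular on $Y$, whose complement in the normalisation of $\bar Y$ has codimension at least $2$, so it is constant. If it were non-zero, then $\iota_w\sigma\colon F\to\cO_Y$ would have as kernel a subbundle of rank $2r-1>\dim\pd Y$, nowhere containing $w'$. This contradicts Lemma \ref{tangency}. Thus the orbits are isotropic in the leaves, and have dimension at most $r$.
\end{proof}

\subsection{The bounds}

Recall that the \emph{modality} of an action of $G$ on $X$ is the maximum, over irreducible $G$-stable subvarieties $S\subset X$, of the codimension in $S$ of a general orbit.

\begin{theorem}\label{mainthm}
Let $X$ be an unobstructed projective Poisson scheme, and let $0\le2k<\dim X$. Then $\dim D_{2k}\ge2k+1$ in each of the following cases:
\begin{enumerate}
\item some regular subvariety which is closed in $X\setminus D_{2k}$ has a presymplectic extension;
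\item there is an action of $\bG_m$ on $X$ rescaling $\pi$ by a non-trivial character;
\item $\pi$ is invariant under an action of a connected solvable linear algebraic group, of modality at most $k+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), the subvariety has rank $2r\ge2k+2$ and its boundary lies in $D_{2k}$, so Theorem \ref{boundarythm} applies.

In the other cases, suppose that $\dim D_{2k}\le2k$, and take $Y$ as in Proposition \ref{fixedprop} for the given group. By Theorem \ref{boundarythm}, $Y$ has no presymplectic extension.

In case (2), the generator $w$ of the action is tangent to the leaves of $Y$, and $L_w\pi$ is a non-zero multiple of $\pi$. Lemma \ref{liouville} then gives a closed compatible form, a contradiction.

In case (3), $Y$ cannot be symplectic, so $\dim Y\ge2r+1$. The orbits in $Y$ have dimension at most $r$, hence codimension at least $r+1\ge k+2$. This contradicts the bound on the modality.
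\end{proof}

\begin{examples}
Case (1) applies for every $k$ with $D_{2k}\ne X$ when the symplectic leaves are algebraic, since a minimal closed Poisson subvariety of $X\setminus D_{2k}$ is then symplectic. For Fano manifolds, this also follows from \cite[\S4.2]{DPPT3}.

When a connected reductive group acts on an irreducible variety, the modality of a Borel subgroup equals the codimension $c$ of its general orbit \cite{Vin}. Case (3) thus gives \eqref{bondal} for $k\ge c-1$, for every Borel-invariant Poisson structure on an unobstructed $X$. For $c\le1$, that is all $k$.
\end{examples}

\begin{corollary}\label{exactcor}
Let $X$ be a connected projective manifold, or a projective scheme with $\H^2(X,\cO_X)=0$. If $\pi$ is exact, in the sense that $L_w\pi=\pi$ for a global vector field $w$, then $\dim D_{2k}\ge2k+1$ whenever $0\le2k<\dim X$.
\end{corollary}
\begin{proof}
We may assume that $\pi\ne0$. Let $H$ be the identity component of the stabiliser of $\C\pi$ in $\mathrm{Aut}^0(X)$. Its Lie algebra contains $w$, so $H$ acts on $\C\pi$ by a non-trivial character. By Rosenlicht's decomposition \cite{Ros}, $H$ is generated by a connected linear subgroup and a subgroup with only constant regular functions. The character is therefore non-trivial on the former, hence on a maximal torus, hence on some $\bG_m$.

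If $X$ is smooth, this $\bG_m$ acts trivially on $\H^0(X,\Omega^2_X)\subset\H^2(X,\C)$ while rescaling $\pi$, so the constants $\langle\pi,a\rangle$ all vanish. In both cases $X$ is unobstructed by Proposition \ref{unobsprop}, and Theorem \ref{mainthm}(2) applies.
\end{proof}

\begin{example}
Take a Lie algebroid structure on the trivial bundle of rank $m$ over $\C^n$, whose anchor is given by homogeneous quadratic vector fields $\xi_1,\ldots,\xi_m$ and whose structure functions $c_{ij}^l$ are linear forms. The orbits are in general transcendental, already for $m=1$. We claim that at some point of $\bP^{n-1}$, the $\xi_i$ span a subspace of the tangent space of dimension at most $m/2$.

The brackets
\[
\{x_i,x_j\}=0,\qquad\{z_i,x_j\}=\xi_i(x_j),\qquad\{z_i,z_j\}=\sum_lc_{ij}^lz_l
\]
define a Poisson structure on $\bP^{n+m-1}$, which is rescaled by dilating $z$. Let $r$ be the least dimension of the span, and assume $r\ge1$. Where $x\ne0$, functions of the ratios $x_i/x_j$ commute, and their Hamiltonian vector fields span an isotropic space of dimension at least $r$. So the rank there is at least $2r$, and $D_{2r-2}\subset\{x=0\}=\bP^{m-1}$. Corollary \ref{exactcor} gives $m-1\ge2r-1$.
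\end{example}

\begin{remark}
Unobstructedness cannot be omitted. The cone in $\bP^3$ over a smooth plane quartic has trivial dualising sheaf. The resulting Poisson structure is rescaled by $\bG_m$ and is symplectic away from the vertex, so $D_0$ is a point. The bound $2k+1$ is attained by Feigin--Odesskii structures, whose degeneracy loci are secant varieties of elliptic curves \cite{GP}.
\end{remark}

\begin{remark}\label{whatremains}
Suppose that \eqref{bondal} fails on an unobstructed $X$, for instance a Fano manifold. Taking $G$ trivial in Proposition \ref{fixedprop} gives a regular subvariety $Y$ of rank $2r>0$ with $\dim\pd Y\le2r-2$, all of whose leaves are Zariski dense in $Y$. By Theorem \ref{boundarythm} and Examples \ref{extex}, the leaves have no invariant transverse measure, and no compatible form is closed, even modulo closed holomorphic sections of $N^*$. We know of no such subvariety, but have not been able to rule one out.
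\end{remark}

\begin{thebibliography}{DPPT3}

\bibitem[Aza]{Aza}
D.~Aza.
\newblock A note on Bondal's conjecture.
\newblock arXiv:2604.07217, 2026.

\bibitem[Bea]{Bea}
A.~Beauville.
\newblock Holomorphic symplectic geometry: a problem list.
\newblock In {\em Complex and differential geometry}, pages 49--63. Springer, 2011.
\newblock arXiv:1002.4321.

\bibitem[Bon]{Bon}
A.~I. Bondal.
\newblock Non-commutative deformations and Poisson brackets on projective spaces.
\newblock Max-Planck-Institut preprint 93-67, 1993.

\bibitem[Bot1]{Bot1}
R.~Bott.
\newblock A residue formula for holomorphic vector-fields.
\newblock {\em J. Differential Geom.}, 1:311--330, 1967.

\bibitem[Bot2]{Bot2}
R.~Bott.
\newblock On a topological obstruction to integrability.
\newblock In {\em Global Analysis}, Proc. Sympos. Pure Math. XVI, pages 127--131. Amer. Math. Soc., 1970.

\bibitem[CL]{CL}
J.~B. Carrell and D.~I. Lieberman.
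\newblock Vector fields and Chern numbers.
\newblock {\em Math. Ann.}, 225:263--273, 1977.

\bibitem[DPPT1]{DPPT1}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet.
\newblock A global Weinstein splitting theorem for holomorphic Poisson manifolds.
\newblock arXiv:2102.12641, 2021.

\bibitem[DPPT2]{DPPT2}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet.
\newblock Numerically flat foliations and holomorphic Poisson geometry.
\newblock arXiv:2411.08806, 2024.

\bibitem[DPPT3]{DPPT3}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet.
\newblock Bondal's conjecture in dimension five.
\newblock arXiv:2606.03424, 2026.

\bibitem[GP]{GP}
M.~Gualtieri and B.~Pym.
\newblock Poisson modules and degeneracy loci.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 107:627--654, 2013.
\newblock arXiv:1203.4293.

\bibitem[Gua]{Gua}
M.~Gualtieri.
\newblock Generalized K\"ahler metrics from Hamiltonian deformations.
\newblock arXiv:1807.09704, 2018.

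\bibitem[Har]{Har}
R.~Harvey.
\newblock Removable singularities for positive currents.
\newblock {\em Amer. J. Math.}, 96:67--78, 1974.

\bibitem[Hit]{Hit}
N.~Hitchin.
\newblock Deformations of holomorphic Poisson manifolds.
\newblock {\em Mosc. Math. J.}, 12:567--591, 2012.
\newblock arXiv:1105.4775.

\bibitem[Mal]{Mal}
B.~Malgrange.
\newblock {\em Ideals of differentiable functions}.
\newblock Oxford University Press, 1966.

\bibitem[Pol]{Pol}
A.~Polishchuk.
\newblock Algebraic geometry of Poisson brackets.
\newblock {\em J. Math. Sci.}, 84:1413--1444, 1997.

\bibitem[Pri]{Pri}
J.~P. Pridham.
\newblock Shifted Poisson and symplectic structures on derived $N$-stacks.
\newblock {\em J. Topol.}, 10:178--210, 2017.

\bibitem[Ros]{Ros}
M.~Rosenlicht.
\newblock Some basic theorems on algebraic groups.
\newblock {\em Amer. J. Math.}, 78:401--443, 1956.

\bibitem[Sum]{Sum}
H.~Sumihiro.
\newblock Equivariant completion.
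\newblock {\em J. Math. Kyoto Univ.}, 14:1--28, 1974.

\bibitem[Vin]{Vin}
\`E.~B. Vinberg.
\newblock Complexity of actions of reductive groups.
\newblock {\em Funct. Anal. Appl.}, 20:1--11, 1986.

\end{thebibliography}

\end{document}
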